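\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ord}{ord}
\newcommand{\idealm}{\mathfrak{m}}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{$F$-pure thresholds of binary forms: greatest common divisors and the denominator theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
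We give a short proof of a theorem of Hern\'andez and Teixeira. It says that when the $F$-pure threshold of a binary form modulo a good prime $p$ differs from the log canonical threshold, its denominator is a positive power of $p$ times a divisor of the multiplicity of a linear factor. The original proof rests on the theory of syzygy gap fractals. Ours uses a degree count and unique factorization, and it reads the $F$-pure threshold off the greatest common divisor of two polynomials. The same argument applies to quasi-homogeneous polynomials in two variables.
\end{abstract}

\section{Introduction}

Let $\kk$ be a field of characteristic $p>0$, and let $\idealm$ be the ideal of $\kk[x_1,\ldots,x_s]$ generated by the variables. For each power $q$ of $p$, write $\idealm^{[q]}=\langle x_1^q,\ldots,x_s^q\rangle$. The \emph{$F$-pure threshold} of a nonzero polynomial $g\in\idealm$ is
\begin{equation}\label{eq: fpt}
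	\fpt(g)=\inf\left\{\frac{N}{q} : g^N\in\idealm^{[q]}\right\}.
\end{equation}
The invariant is due to Takagi and Watanabe \cite{TW}, and this description of it comes from \cite{MTW}.

Its counterpart in characteristic zero is the \emph{log canonical threshold}, which is computed on a log resolution. If $g_0$ has rational coefficients and $g_p$ is its reduction modulo $p$, then $\fpt(g_p)$ tends to $\lct(g_0)$ as $p$ grows \cite[Theorem~3.4]{MTW}. The two numbers may nevertheless differ for infinitely many $p$, and Schwede asked about the form of $\fpt(g_p)$ at such primes (see \cite[Question~1.1]{HT}).

\begin{quest}[Schwede]\label{question}
	For large primes $p$ with $\fpt(g_p)\ne\lct(g_0)$, must the denominator of $\fpt(g_p)$ be divisible by $p$?
\end{quest}

In general the answer is no \cite{CHSW}. It is yes for homogeneous polynomials with an isolated singularity, by work of Bhatt and Singh \cite{BS} and of Hern\'andez, N\'u\~nez-Betancourt, Witt, and Zhang \cite{HNWZ}. Among binary forms, those results cover the square-free ones. Arbitrary binary forms were treated by Hern\'andez and Teixeira \cite[Theorems~1 and~7.7]{HT}, and the purpose of this article is to give an elementary proof of their theorem.

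\begin{introthm}[Hern\'andez--Teixeira; see Theorem~\ref{thm: main}]\label{thm: intro}
	Let $G_0\in\QQ[x,y]$ be a non-constant form. Let $p$ be a prime modulo which $G_0$ keeps its factorization type, as all but finitely many primes do. Then either $\fpt(G_p)=\lct(G_0)$, or $\fpt(G_p)$ has minimal denominator $kp^e$, with $e\ge1$ and $k$ a divisor of the multiplicity in $G_0$ of one of its complex linear factors.
\end{introthm}

The proof in \cite{HT} is the only earlier one we know. It attaches a syzygy gap fractal to the linear factors of the form and extends it to a continuous function of $n$ real variables. It then uses structure theorems for the local maxima of such functions \cite{Monsky,Teixeira} to show that the threshold is governed by certain \emph{critical points}.

Our argument runs as follows. If $G\in\kk[x,y]$ is a form of degree $d$ and $\fpt(G)<2/d$, then there is an identity
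\[
	G^N=Ax^q+By^q,\qquad Nd<2q.
\]
In degree less than $2q$ the coefficients $A$ and $B$ are unique, and this remains true after raising the identity to any power of $p$. So the only way to obtain a smaller fraction in \eqref{eq: fpt} is to cancel a power of $G$ from both coefficients. The threshold is therefore determined by $\gcd(A,B)$, and its denominator can be read off. We do not need the rationality of $F$-pure thresholds, the flatness of Frobenius, or the convergence of $\fpt(G_p)$.

The cancellation step has a close precedent in the work of Kadyrsizova, Kenkel, Page, Singh, Smith, Vraciu, and Witt \cite[proof of Theorem~3.1]{KKP}. For a reduced binary form with threshold $1/(d-1)$, they make the same comparison of coefficients in order to cancel one copy of the form. This is the case $j=1$ of the forward implication in \eqref{eq: key} below. What we add is that the comparison, made for every $j$ and without assuming reducedness, gives the exact value of the threshold and hence Theorem~\ref{thm: intro}. The shape of the resulting formula, a maximum over the linear factors, is that of \cite[Theorem~5.9]{HT}. No result of either paper is used in our proofs.

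\subsection{Outline}

Section~\ref{s: background} records two standard facts about thresholds. Section~\ref{s: homogeneous} proves the formula for the $F$-pure threshold and deduces Theorem~\ref{thm: intro}. Section~\ref{s: QH}, which is not needed for that theorem, treats non-standard gradings.

\subsection{Notations and conventions}

\begin{itemize}
	\item The letters $q$ and $r$ stand for powers of $p$, and $\idealm=\langle x,y\rangle$.
	\item A \emph{form} is a nonzero homogeneous polynomial. The zero polynomial counts as homogeneous of every degree, and $\gcd(A,0)=A$.
	\item Whether a polynomial lies in $\idealm^{[q]}$ depends only on which monomials occur in it, so $\fpt$ is unchanged by field extension. We therefore take $\kk$ to be algebraically closed.
	\item A non-constant form $G$ of degree $d$ over $\kk$ or $\CC$ is written $G=\ell_1^{a_1}\cdots\ell_n^{a_n}$, with pairwise prime linear forms $\ell_i$ and \emph{multiplicities} $a_i\ge1$. We set
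	\[
		\lambda(G)=\min\left\{\frac2d,\frac1{a_1},\ldots,\frac1{a_n}\right\}.
	\]
\end{itemize}

\section{Background}\label{s: background}

\subsection{Bounds on the $F$-pure threshold}

\begin{lem}\label{lem: bounds}
	If $G\in\kk[x,y]$ is a form of degree $d>0$, then $0<\fpt(G)\le\lambda(G)$.
\end{lem}

\begin{proof}
	Forms in $\idealm^{[q]}$ have degree at least $q$, so $\fpt(G)\ge1/d$. The ideal $\idealm^{[q]}$ contains every $\ell_i^q$ and every monomial of degree at least $2q$. Hence $G^N\in\idealm^{[q]}$ whenever $N/q\ge\lambda(G)$, and such fractions come arbitrarily close to $\lambda(G)$.
\end{proof}

\subsection{Log canonical thresholds and good primes}

Let $\pi$ be a log resolution of a complex polynomial $g$ vanishing at the origin. For a prime divisor $E$ on the resolution, let $k_E$ be its coefficient in the relative canonical divisor. By definition (see \cite[Section~9.3]{Lazarsfeld}),
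\begin{equation}\label{eq: lct}
	\lct(g)=\min_E\frac{k_E+1}{\ord_E(g)},
\end{equation}
where $E$ runs over the components of the divisor of $g\circ\pi$ whose image contains the origin.

\begin{lem}\label{lem: lct}
	If $G\in\CC[x,y]$ is a form of degree $d>0$, then $\lct(G)=\lambda(G)$.
\end{lem}

\begin{proof}
	The blowup of the origin is a log resolution of $G$. The exceptional curve contributes $2/d$ to \eqref{eq: lct}, and the strict transform of the line $\ell_i=0$ contributes $1/a_i$.
\end{proof}

\begin{defn}[{\cite[Definition~7.4]{HT}}]\label{defn: good}
	A prime $p$ is \emph{good} for a non-constant form $G_0\in\QQ[x,y]$ if the reduction $G_p\in\FF_p[x,y]$ is defined and nonzero, and its list of multiplicities over $\overline{\FF}_p$ is the same as that of $G_0$ over $\CC$.
\end{defn}

Almost all primes are good. Indeed, write $G_0$ as a rational constant times a product of powers of pairwise prime, primitive, irreducible forms in $\ZZ[x,y]$. The product of these forms has nonzero discriminant, and $p$ is good as soon as that discriminant and the constant are units at $p$.

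\section{Homogeneous polynomials in two variables}\label{s: homogeneous}

\begin{thm}\label{thm: formula}
	Let $G=\ell_1^{a_1}\cdots\ell_n^{a_n}\in\kk[x,y]$ be a form of degree $d>0$. Suppose that
	\[
		G^N=Ax^q+By^q\qquad\text{and}\qquad Nd<2q,
	\]
	with $A$ and $B$ homogeneous of degree $Nd-q$. If $m_i$ is the multiplicity of $\ell_i$ in $\gcd(A,B)$, then
	\[
		\fpt(G)=\max_i\frac{Na_i-m_i}{qa_i}.
	\]
\end{thm}

\begin{proof}
	For each power $r$ of $p$ we have $G^{Nr}=A^rx^{qr}+B^ry^{qr}$. We claim that, for integers $0\le j\le Nr$,
	\begin{equation}\label{eq: key}
		G^{Nr-j}\in\idealm^{[qr]}\iff G^j\text{ divides both }A^r\text{ and }B^r.
	\end{equation}
	For the backward implication, divide the expression for $G^{Nr}$ by $G^j$. For the forward one, write $G^{Nr-j}=Cx^{qr}+Dy^{qr}$, with both summands homogeneous of degree $(Nr-j)d$. Multiplying by $G^j$ and comparing gives
	\begin{equation}\label{eq: compare}
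		(A^r-G^jC)\,x^{qr}=(G^jD-B^r)\,y^{qr}.
	\end{equation}
	This polynomial is divisible by $(xy)^{qr}$ and is homogeneous of degree $Ndr<2qr$, so it is zero. Thus $A^r=G^jC$ and $B^r=G^jD$, which proves the claim.

	By unique factorization, the right side of \eqref{eq: key} says that $j/r\le\mu$, where $\mu=\min_i m_i/a_i$. Note that $\mu\le N$, because $\gcd(A,B)$ divides $G^N$.

	In the infimum \eqref{eq: fpt} we may discard all fractions larger than $N/q$. We may also restrict to denominators of the form $qr$, since $G^M\in\idealm^{[r]}$ implies $G^{Mq}\in\idealm^{[qr]}$. As $\ZZ[1/p]$ is dense in the real line, it follows that
	\[
		\fpt(G)=\inf\left\{\frac{Nr-j}{qr} : 0\le\frac jr\le\mu\right\}=\frac{N-\mu}{q}.\qedhere
	\]
\end{proof}

\begin{cor}\label{cor: denominator}
	If $G\in\kk[x,y]$ is a non-constant form and $\fpt(G)\ne\lambda(G)$, then $\fpt(G)$ is rational with minimal denominator $kp^e$, where $e\ge1$ and $k$ divides some $a_i$.
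\end{cor}

\begin{proof}
	By Lemma~\ref{lem: bounds}, $\fpt(G)<\lambda(G)\le2/d$, so $G^N\in\idealm^{[q]}$ for some $N/q<2/d$. Theorem~\ref{thm: formula} then gives an index $i$ with $a_i\fpt(G)\in\ZZ[1/p]$. Moreover,
	\[
		0<a_i\fpt(G)<a_i\lambda(G)\le1.
	\]
	Hence $a_i\fpt(G)=b/p^e$, with $e\ge1$ and $b$ an integer prime to $p$. The minimal denominator of $\fpt(G)=b/(a_ip^e)$ is $kp^e$, where $k=a_i/\gcd(a_i,b)$.
\end{proof}

\begin{thm}\label{thm: main}
	Let $p$ be a good prime for the non-constant form $G_0\in\QQ[x,y]$, and suppose that $\fpt(G_p)\ne\lct(G_0)$. Then $\fpt(G_p)$ has minimal denominator $kp^e$, where $e\ge1$ and $k$ divides one of the multiplicities of $G_0$.
\end{thm}

\begin{proof}
	The forms $G_0$ and $G_p$ have the same degree and multiplicities, so $\lambda(G_p)=\lambda(G_0)=\lct(G_0)$ by Lemma~\ref{lem: lct}. Apply Corollary~\ref{cor: denominator} to $G_p$.
\end{proof}

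This completes the proof of Theorem~\ref{thm: intro}.

\begin{exmp}
	Let $G_0=x^3y^3(x+y)^2(x-y)^2$. Then $\lct(G_0)=1/5$, and the prime $3$ is good. In characteristic $3$,
	\[
		G_3^5=x^6y^6(x^2-y^2)\,(x^3y-xy^3)^9=x^6y^6(x^2-y^2)\,(y^9\cdot x^{27}-x^9\cdot y^{27}).
	\]
	Since $5\cdot10<2\cdot27$, Theorem~\ref{thm: formula} applies, with $\gcd(A,B)=x^6y^6(x+y)(x-y)$. It gives
	\[
		\fpt(G_3)=\max\left\{\frac{15-6}{27\cdot3},\frac{10-1}{27\cdot2}\right\}=\frac16.
	\]
	Here $e=1$, and $k=2$ is the multiplicity of $x+y$.
\end{exmp}

\begin{rem}
	The form $G^N/\gcd(A,B)=\prod_i\ell_i^{Na_i-m_i}$ lies in $\idealm^{[q]}$, and by uniqueness of coefficients in degree less than $2q$, none of its proper divisors does. By \cite[Proposition~5.6]{HT}, the point with coordinates $(Na_i-m_i)/q$ is therefore a critical point in the sense of that paper. Thus the critical point that governs $\fpt(G)$ is found by a single gcd computation, once $N$ and $q$ are known.
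\end{rem}

\section{Quasi-homogeneous polynomials in two variables}\label{s: QH}

Now give $x$ and $y$ positive degrees $u$ and $v$, which we may take to be coprime. Let $g$ be a non-constant polynomial over $\kk$ or $\CC$ that is \emph{quasi-homogeneous} of degree $d$, that is, homogeneous for this grading. The ratio of any two monomials of $g$ is a power of $x^v/y^u$, so $g$ is a monomial times a form in $x^v$ and $y^u$. Hence $g=h_1^{a_1}\cdots h_n^{a_n}$, where the $h_i$ are pairwise prime and irreducible, and each is a scalar multiple of $x$, of $y$, or of some $x^v-\gamma y^u$ with $\gamma\ne0$. Set
\[
	\lambda(g)=\min\left\{\frac{u+v}{d},\frac1{a_1},\ldots,\frac1{a_n}\right\},
\]
and define good primes as in Definition~\ref{defn: good}, using the multiplicities of the irreducible factors.

\begin{thm}\label{thm: QH}
	Let $p$ be a good prime for the non-constant quasi-homogeneous polynomial $g_0\in\QQ[x,y]$, and suppose that $\fpt(g_p)\ne\lct(g_0)$. Then $\fpt(g_p)$ has minimal denominator $kp^e$, where $e\ge1$ and $k$ divides the multiplicity of an irreducible factor of $g_0$ over $\CC$.
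\end{thm}

This contains \cite[Theorem~8.2]{HT}, whose statement allows $k$ an additional factor $u$ or $v$ when the irreducible factor is $x$ or $y$. (That factor can also be removed by means of \cite[Lemma~8.9]{HT}.) The following well-known fact replaces Lemma~\ref{lem: lct}.

\begin{lem}\label{lem: lct QH}
	If $g\in\CC[x,y]$ is non-constant and quasi-homogeneous, then $\lct(g)=\lambda(g)$.
\end{lem}

\begin{proof}
	Choose a smooth subdivision of the first quadrant that includes the ray through $(u,v)$, and let $E_w$ be the toric divisor of a primitive ray generator $w=(w_1,w_2)$. The function $x^v/y^u$ is a coordinate on the open orbit of $E_{(u,v)}$. The strict transform of $x^v=\gamma y^u$ is smooth, and meets the toric boundary only at the point of that orbit with coordinate $\gamma$, where it does so transversally. We thus have a log resolution of $g$, on which each such strict transform contributes its $1/a_i$ to \eqref{eq: lct}.

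	For $E=E_w$ we have $k_E+1=w_1+w_2$, while $\ord_E(g)$ is the least $w$-degree of a monomial of $g$. Both are linear in $w$ on each of the two cones into which $(u,v)$ divides the quadrant. So $\ord_E(g)/(k_E+1)$ is largest at one of $(1,0)$, $(0,1)$, and $(u,v)$. Its values there are the multiplicity of $x$ in $g$, the multiplicity of $y$ in $g$, and $d/(u+v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: QH}]
	Write $g=g_p$. Nonzero quasi-homogeneous elements of $\idealm^{[q]}$ have degree at least $q$, and $\idealm^{[q]}$ contains every $h_i^q$ and every monomial of degree at least $(u+v)q$. As in Lemma~\ref{lem: bounds}, we get $0<\fpt(g)\le\lambda(g)$. Since $\lambda(g)=\lambda(g_0)=\lct(g_0)$, the second inequality is strict.

	We may therefore write $g^N=Ax^q+By^q$, with both summands quasi-homogeneous of degree $Nd<(u+v)q$. The proof of Theorem~\ref{thm: formula} now applies with $h_i$ in place of $\ell_i$. Degrees enter it only to show that \eqref{eq: compare} vanishes, and this still holds because $Ndr<(u+v)qr=\deg\bigl((xy)^{qr}\bigr)$. Hence $a_i\fpt(g)\in\ZZ[1/p]$ for some $i$. As $0<a_i\fpt(g)<1$, we conclude as in Corollary~\ref{cor: denominator}.
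\end{proof}

\end{document}
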